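\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{Exact Coulomb energies for gravitational instanton models of charged particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ALF gravitational instantons of types $A_{k-1}$ and $D_k$ have been proposed as models for systems of charged particles, but for $D_k$ the Coulomb energy has been obtained only from an approximate metric. We regard the squared norm of a square-integrable harmonic 2-form as a charge density and calculate its electrostatic energy in closed form for both families. The result is a constant plus a sum over roots. For $D_k$ it holds for the true hyperk\"ahler metric, at every point of the moduli space and with no error term. It yields a single functional, built from field integrals, which equals a rest mass term plus the Coulomb energy of $k$ electrons, or of a proton and $k-1$ electrons, at all separations.
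\end{abstract}

\section{Introduction}
\label{intro}

Atiyah, Manton and Schroers \cite{AMS} suggested modelling a static charged particle by a Riemannian 4-manifold whose end is fibred by circles, the charge being minus the Chern number of the fibration. Their electron is the Taub-NUT (TN) manifold and their proton is the simply connected Atiyah-Hitchin (AH) manifold. Franchetti and Manton \cite{FM} extended the proposal to systems of particles by using ALF gravitational instantons. There $A_{k-1}$ describes $k$ electrons, while $D_k$ describes a proton with $k-1$ electrons, or a particle of charge $+2$ with $k$ electrons. They introduced two energies. The first, $E^{(1)}$, is a sum of inverse areas of minimal 2-spheres. The second, $E^{(2)}$, is a sum of Gaussian curvatures of these spheres at the fixed points (NUTs) of a circle action. For $A_{k-1}$ both give Coulomb's law exactly. For $D_k$, $E^{(1)}$ has no attractive term, and $E^{(2)}$ is defined only for an approximate metric, valid when the electrons are far from the nucleus.

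The geometry is now much better understood. The ALF instantons have been classified \cite{Min,CC,SZ}, and the approximate $D_k$ metric has been corrected to a true one at large separations \cite{SS}. Their harmonic forms have been described, exactly for $A_{k-1}$ and approximately for $D_k$ \cite{Fra}. As far as we know, however, the energy calculation has not been taken beyond the approximation of \cite{FM}.

Here we replace it by an exact calculation. For $k\geq1$, both $A_{k-1}$ and $D_k$ depend on $k$ positions $p_i\in\R^3$ and carry square-integrable harmonic 2-forms $\Omega_a$, labelled linearly by $a\in\R^k$. Let $u$ be the decaying solution of $-\Delta u=|\Omega_a|^2$ on the instanton $M$. We prove that
\begin{equation}
\label{main}
\cE(a):=\frac{3}{4\pi^2}\int_M|\dd u|^2
=\sum_{i=1}^k a_i^4+\sum_{\alpha}\frac{(\alpha\cdot a)^4}{2\,|\alpha\cdot p|}.
\end{equation}
Here $\alpha\cdot p=\sum_i\alpha_ip_i\in\R^3$, and $\alpha$ runs over the positive roots, which are $e_i-e_j$ for $A_{k-1}$ and $e_i\pm e_j$ for $D_k$, with $i<j$. For $D_k$ the proof needs no formula for the metric, for $\Omega_a$ or for $u$. We show that $\cE(a)$ is a non-negative solution of a system of Laplace equations on the moduli space, and that this determines it. From (\ref{main}) we then obtain the exact Coulomb energy of a proton and $k-1$ electrons.

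The form of (\ref{main}) was suggested by string theory. The sum over roots is that of the one-loop $F^4$ coupling of seven-dimensional supersymmetric Yang-Mills theory. Related couplings for K3 compactifications were obtained from string duality in \cite{KOP}, and Laplace-type equations for them were derived from supersymmetry in \cite{LSWY}. Our argument is differential-geometric and does not rely on these results.

Let us fix conventions. The K\"ahler forms satisfy $\omega_A\wedge\omega_B=2\delta_{AB}\,\mu$, $A,B=1,2,3$, where $\mu$ is the volume form. They are therefore self-dual, and our orientation is opposite to that of \cite{FM}. We write $\omega_A=g(I_A\cdot,\cdot)$, $\Omega\wedge*\Omega=|\Omega|^2\mu$ and $\Delta=\operatorname{div}\operatorname{grad}$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The asymptotic circles always have length $2\pi$. A positive harmonic function $V$ on a region of $\R^3$ and a circle connection $\theta$ with $\dd\theta=*_3\dd V$ define the Gibbons-Hawking structure
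\begin{equation}
\label{gh}
g=V\,\dd x\cdot\dd x+V^{-1}\theta^2,\qquad
\omega_A=\dd x^A\wedge\theta+V*_3\dd x^A .
\end{equation}
Put $V_{\pm i}=1/(2|x\mp p_i|)$. The $A_{k-1}$ metric has $V=1+\sum_iV_i$, with the $p_i$ distinct. The approximate $D_k$ metric has
\begin{equation}
\label{vd}
V=1-\frac{2}{|x|}+\sum_{i=1}^k\,(V_i+V_{-i}),
\end{equation}
and is divided by an involution under which $x\mapsto-x$, $\theta\mapsto-\theta$. For $k=0$ this reproduces the metric and K\"ahler forms of $D_0=\mathrm{AH}/\Z_2$ up to terms which decay exponentially together with their derivatives \cite{GM,SS}.

For a true $D_k$ instanton the $p_i$ are defined by periods. The group $H_2(M,\Z)$, with minus the intersection form, is the lattice $\Lambda=\{n\in\Z^k:\sum_i n_i\text{ even}\}$. We call such an identification a marking. It is unique up to permutations and sign changes of the $e_i$.\footnote{For $k=4$ the lattice also has triality automorphisms. We admit only those markings in which the asymptotic circle represents the class of the $e_i$ in the first homology $\Lambda^*/\Lambda$ of the end. These are the markings of the twistor construction.} Then
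\begin{equation}
\label{periods}
\int_n\omega_A=2\pi\,(n\cdot p)^A,\qquad n\in\Lambda .
\end{equation}
We use two classification results.
\begin{itemize}
\item[(C1)] A complete non-flat hyperk\"ahler 4-manifold with square-integrable curvature and a 3-dimensional asymptotic cone is ALF \cite[Theorem 1.2]{SZ}. It is of type $D$ if the cone is $\R^3/\Z_2$.
\item[(C2)] Every $D_k$ instanton is given by the twistor construction of \cite{CH}, whose parameters are the $p_i$. The values of $p$ which occur are those in
\[
\cP=\{p\in(\R^3)^k:\ p_i\neq\pm p_j\text{ for }i\neq j\},
\]
and $p$ determines the hyperk\"ahler manifold up to isomorphism \cite[Theorem 1.2, Corollary 1.4]{CC}.
\end{itemize}
One of the $p_i$ is allowed to vanish. In particular $D_1$ is Dancer's family \cite{Dan}, and $p_1=0$ gives AH.

\section{Charge}
\label{charge}

The total charges found in \cite{FM} are $-k$ for $A_{k-1}$ and $2-k$ for $D_k$. To speak of electrostatic energy we must distribute charge over the manifold, and we use harmonic forms to do so. For both families the space $\cH$ of square-integrable harmonic 2-forms has dimension $k$ \cite{HHM,Fra}.

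For $A_{k-1}$, $\cH$ consists of the anti-self-dual forms \cite{Rub,Fra}
\begin{equation}
\label{omega}
\Omega_a=\dd f\wedge\theta-V*_3\dd f,\qquad f=V^{-1}\sum_{i}a_iV_i .
\end{equation}
The circles over a path from $p_j$ to $p_i$ form a 2-sphere, on which the periods of $\omega_A$ and $\Omega_a$ are $2\pi(p_i-p_j)^A$ and $2\pi(a_i-a_j)$.

Consider now $D_k$. Since $\dim\cH$ is a quasi-isometry invariant, this paragraph applies to any metric with an ALF end on the underlying manifold. Let $\cB$ be the $L^2$ closure of the differentials of compactly supported 1-forms. The closed square-integrable 2-forms are $\cH\oplus\cB$. Any $\beta\in\cB$ has zero periods and satisfies $\int\beta\wedge\beta=0$, so its self-dual and anti-self-dual parts obey
\begin{equation}
\label{pm}
\|\beta^+\|=\|\beta^-\| .
\end{equation}
The cross-section of the end is a rational homology sphere, so $H^2_c(M,\R)\to H^2(M,\R)$ is an isomorphism. This map factors through $\cH$ by orthogonal projection, and all three spaces have dimension $k$. Hence a closed square-integrable form with zero periods lies in $\cB$, and for each $a\in\R^k$ there is a unique $\Omega_a\in\cH$ with
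\begin{equation}
\int_n\Omega_a=2\pi\,n\cdot a,\qquad n\in\Lambda .
\end{equation}
Moreover $\int\Omega_a\wedge\Omega_b=-4\pi^2\,a\cdot b$, by the intersection form. This is negative definite and $*$ preserves $\cH$, so every element of $\cH$ is anti-self-dual.

For both families, then,
\begin{equation}
\label{norm}
\int_M|\Omega_a|^2=4\pi^2|a|^2 .
\end{equation}
For $A_{k-1}$ this can be read off from the flux of (\ref{uak}) below. Write $\Omega_i=\Omega_{e_i}$. The $k$ functions $|\Omega_i|^2/4\pi^2$ have unit integral and, up to order, depend only on the Riemannian manifold. Such functions were considered as energy densities in \cite{AMS}, but by (\ref{norm}) their integrals do not depend on the positions. We take them instead as the shapes of the charge distributions of $k$ particles.

We assign the charges $q_i$ of these particles as in \cite{FM}. For $A_{k-1}$ all $q_i=-1$. For $D_k$ with $p_k=0$ the last particle is the proton, so $q_k=+1$ and the other $q_i=-1$. In both cases $\sum_iq_i$ is the total charge. If no $p_i$ vanishes, $D_k$ has $k$ electrons and a core $D_0$ of charge $+2$, which carries no harmonic form.

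The potentials of these densities are well behaved. An ALF instanton has bounded geometry, so $\Omega_a$ lies in every Sobolev space $H^s$ and is bounded. Also $\operatorname{Vol}B(x,t)\geq v_0\min(t^3,t^4)$ for some $v_0>0$ and all $x$, $t$. On a complete manifold with non-negative Ricci curvature, the minimal Green function is at most a constant times $\int_d^\infty t\,\dd t/\operatorname{Vol}B(x,t)$, where $d=d(x,y)$ \cite{LY}. Thus
\begin{equation}
\label{green}
0<G(x,y)\leq C\,(d^{-2}+d^{-1}),\qquad
\|G\rho\|_{L^\infty}\leq C\left(\|\rho\|_{L^1}+\|\rho\|_{L^\infty}\right),
\end{equation}
with $C$ depending only on $v_0$. For $\rho\in L^1\cap L^\infty$, the potential $G\rho$ tends to zero at infinity and satisfies $\|\dd G\rho\|^2=\int\rho\,G\rho$. It belongs to the completion $\dot H^1$ of $C_c^\infty(M)$ in the norm $\|\dd v\|$. We define
\begin{equation}
u_{ab}=G\langle\Omega_a,\Omega_b\rangle,\qquad u=u_{aa},\qquad
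U(a)=\|\dd u\|^2=\frac{4\pi^2}{3}\,\cE(a).
\end{equation}
By elliptic regularity, $\dd u_{ab}\in H^s$ for every $s$.

\section{Energy}
\label{energy}

We first prove (\ref{main}) for $A_{k-1}$, where everything is explicit. In this calculation $\nabla$ is the flat gradient on $\R^3$, so that $|\Omega_a|^2=2|\nabla f|^2$ and $\Delta=V^{-1}\nabla^2$ on invariant functions. Since $V$ and $Vf$ are harmonic, $\nabla\cdot(V^2\nabla f)=0$ and $\nabla^2(Vf^2)=2V|\nabla f|^2$. The last identity is familiar from five-dimensional supergravity \cite{BW}. Setting $V_0=1$, $a_0=0$, we obtain
\begin{equation}
\label{uak}
u=\sum_{i=1}^ka_i^2V_i-Vf^2=\frac1V\sum_{0\leq i<j\leq k}(a_i-a_j)^2\,V_iV_j .
\end{equation}
Indeed, this function solves $-\Delta u=|\Omega_a|^2$ away from the NUTs, is bounded at them, and behaves as $|a|^2/(2|x|)$ at infinity. With $r=|x-p_i|$, and with $j=0$ included in the sums,
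\begin{equation}
u(p_i)=\sum_{j\neq i}(a_i-a_j)^2V_j(p_i),\qquad
f=a_i-2r\sum_{j\neq i}(a_i-a_j)V_j(p_i)+O(r^2).
\end{equation}
Green's formula and the divergence theorem now give
\begin{equation}
\begin{split}
U(a)&=2\pi\int_{\R^3}\Big(-\sum_{i=1}^ka_i^2\,V_i\,\nabla^2u-\frac23\,\nabla\cdot(V^2f^3\nabla f)\Big)\dd^3x\\
&=4\pi^2\sum_{i=1}^k\sum_{j\neq i}\Big(a_i^2(a_i-a_j)^2-\frac23\,a_i^3(a_i-a_j)\Big)V_j(p_i).
\end{split}
\end{equation}
For $j=0$ the bracket is $a_i^4/3$. For $j\geq1$ the brackets of $(i,j)$ and $(j,i)$ add up to $(a_i-a_j)^4/3$. Therefore
\begin{equation}
\label{eak}
\cE_{A_{k-1}}(a)=\sum_{i=1}^ka_i^4+\sum_{1\leq i<j\leq k}\frac{(a_i-a_j)^4}{2\,|p_i-p_j|}.
\end{equation}

For $D_k$ we proceed in four steps. We construct deformations of the metric, derive differential equations for $U$ as a function of $p$, find their non-negative solutions, and fix the remaining constants by comparison with (\ref{eak}).

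\paragraph{Deformations.}
We use the description of hyperk\"ahler metrics by closed triples of 2-forms \cite{Don,Fos}, in a version which needs only unweighted Sobolev spaces. Fix $s=10$. Let $\hat g$ be a metric on the manifold underlying $D_k$ which is hyperk\"ahler and ALF outside a compact set.

By (\ref{pm}), the map $\beta\mapsto\beta^+$ on $\cB$ is injective with closed range. A self-dual form orthogonal to the range is harmonic, hence zero. There is therefore an $L^2$ isometry $S$ from self-dual into anti-self-dual forms such that $\cB=\{\sigma+S\sigma\}$. Since $\dd S\sigma=-\dd\sigma$, and $\dd$ controls $\dd^*$ on anti-self-dual forms, elliptic estimates show that $S$ is bounded on $H^s$. Its norm depends only on bounds for the injectivity radius and for the curvature and its derivatives.

Let $\varepsilon_A$ be self-dual forms with bounded derivatives and $\varepsilon_A\wedge\varepsilon_B=2\delta_{AB}\hat\mu$. Suppose that the forms $\hat\omega_A=\varepsilon_A+\eta_A$ are closed, with $\eta$ small in $H^s$. We look for a hyperk\"ahler triple
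\begin{equation}
\omega_A=\varepsilon_A+\xi_A,\qquad \xi_A=\eta_A+\sigma_A+S\sigma_A,\qquad
\sigma_A=\sum_B\sigma_{AB}\,\varepsilon_B,
\end{equation}
with $\sigma_{AB}$ symmetric. These forms are closed and have the periods of $\hat\omega_A$. The condition $\omega_A\wedge\omega_B=2\delta_{AB}\hat\mu$ reads
\begin{equation}
\label{fixed}
4\,\sigma_{AB}\,\hat\mu=-\varepsilon_A\wedge\eta_B-\varepsilon_B\wedge\eta_A-\xi_A\wedge\xi_B .
\end{equation}
As $H^s$ is an algebra, the contraction principle gives a unique small solution. It is analytic in $\eta$ and obeys $\|\sigma\|_{H^s}\leq C\|\eta\|_{H^s}$. Both $C$ and the required smallness depend only on the bounds just mentioned and those for $\varepsilon_A$.

The resulting hyperk\"ahler metric $g$, which is smooth in harmonic coordinates, differs from $\hat g$ by a small tensor in $H^s$. It is therefore complete with square-integrable curvature, and $g-\hat g\to0$ in $C^2$ at infinity. So $g$ has the same asymptotic cone as $\hat g$, and its asymptotic circles have the same length and homology class. By (C1) it is a $D_k$ instanton.

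Apply this to a marked instanton with periods $p$, taking $\varepsilon_A=\omega_A$ and $\eta_A=\sum_it_i^A\Omega_i$. Since $\eta$ is anti-self-dual, the linear terms on the right of (\ref{fixed}) vanish. We obtain an analytic family with periods $p+t$ and
\begin{equation}
\label{family}
\omega_A(t)=\omega_A+\sum_it_i^A\,\Omega_i+O(t^2)\quad\text{in }H^s .
\end{equation}
Its harmonic forms are $\Omega_a(t)=\Omega_a+\tau+S\tau$, where the self-dual form $\tau\in H^s$ solves the linear equations $\Omega_a(t)\wedge\omega_A(t)=0$. Its potentials solve $\dd*_t\dd u_{ab}(t)=\Omega_a(t)\wedge\Omega_b(t)$. Here the operator maps $\{v\in\dot H^1:\dd v\in H^s\}$ to $(\dot H^1)^*\cap H^{s-1}$, a space which contains $L^1\cap H^s$ continuously by (\ref{green}). Both linear problems depend analytically on $t$ and are invertible at $t=0$. Hence $\Omega_a(t)$ and $\dd u_{ab}(t)$ are analytic in $t$ with values in $H^s$. Together with (C2), this makes $U(a)$ a smooth function on $\cP$.\footnote{The isomorphism in (C2) acts on $\Lambda$ by an automorphism fixing $p$, so for generic $p$ it preserves the marking. Thus $U(a)$ is single valued at generic points, and at all points by continuity in the families (\ref{family}).}

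\paragraph{Laplace equations.}
Let $\dd^c_Av=-\dd v\circ I_A$. For $v,w\in\dot H^1$ and a bounded closed 2-form $\Theta$ of type $(1,1)$ with respect to $I_A$, put
\begin{equation}
[v,w;\Theta]_A=\int_M\dd v\wedge\dd^c_Aw\wedge\Theta .
\end{equation}
This is symmetric in $v$ and $w$, and equals $-\int v\,\dd\dd^c_Aw\wedge\Theta$ if $v\in C^\infty_c$. Anti-self-dual forms are of type $(1,1)$ for each $I_A$, and $[v,w;\omega_A]_A=(\dd v,\dd w)$. The equation for $u_{ab}$ is $\dd\dd_A^cu_{ab}\wedge\omega_A=\Omega_a\wedge\Omega_b$, with no sum over $A$, or equivalently
\begin{equation}
\label{weak}
[v,u_{ab};\omega_A]_A=-\int_Mv\,\Omega_a\wedge\Omega_b,\qquad v\in C_c^\infty(M).
\end{equation}

For $b\in\R^k$ write $\partial_{bA}=\sum_ib_i\,\partial/\partial p_i^A$. Fix $b$ and $A$, and let a dot denote this derivative along (\ref{family}) at $t=0$. Then $\dot\omega_A=\Omega_b$. The other two K\"ahler forms are stationary, and so is $I_A$, which they determine. Differentiating $\Omega_a\wedge\omega_B=0$ gives $\dot\Omega_a\wedge\omega_B=-\delta_{AB}\,\Omega_a\wedge\Omega_b$. Thus $\dot\Omega_a$ and $-\dd\dd^c_Au_{ab}$ have the same self-dual part. Both lie in $\cB$, the second because $\dd^c_Au_{ab}\in H^1$. By (\ref{pm}),
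\begin{equation}
\label{omdot}
\dot\Omega_a=-\dd\dd^c_Au_{ab}.
\end{equation}
Differentiating (\ref{weak}) for $u=u_{aa}$, we find
\begin{equation}
\label{udot}
(\dd v,\dd\dot u)=-[v,u;\Omega_b]_A-2\,[v,u_{ab};\Omega_a]_A ,
\end{equation}
which extends by density to all $v\in\dot H^1$. Since $U=[u,u;\omega_A]_A$, it follows that
\begin{equation}
\label{first}
\partial_{bA}U(a)=-[u,u;\Omega_b]_A-4\,[u,u_{ab};\Omega_a]_A
=\frac{\dd}{\dd\epsilon}\Big|_{\epsilon=0}P_A(a+\epsilon b),
\end{equation}
where $P_A(a)=-[u_{aa},u_{aa};\Omega_a]_A$ is a quintic form in $a$.

Let $U_{ijlm}$ be the symmetric coefficients of the quartic form $U$. Eq.~(\ref{first}) says that $\partial U_{ijlm}/\partial p_n^A$ is symmetric in all five lower indices. Consequently
\begin{equation}
\label{six}
\sum_A\frac{\partial^2U_{ijlm}}{\partial p_n^A\,\partial p_r^A}
\end{equation}
is symmetric in all six. It vanishes provided that its contraction with six copies of $a$ does, for every $a$. This contraction is $5\sum_A\partial_{aA}P_A(a)$, which we now calculate.

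Take $b=a$, and write $\Omega=\Omega_a$ and $z_A=\partial_{aA}u$. By (\ref{udot}), $(\dd v,\dd z_A)=-3\,[v,u;\Omega]_A$. Using this with $v=z_A$, and also (\ref{omdot}), we get
\begin{equation}
\label{second}
\partial_{aA}P_A(a)=-2\,[z_A,u;\Omega]_A-[u,u;\dot\Omega]_A
=\frac23\,\|\dd z_A\|^2+\int_M\dd u\wedge\dd^c_Au\wedge\dd\dd^c_Au .
\end{equation}

Consider the last term, with $\nabla$ now the Levi-Civita connection. Its integrand is $|\dd u|^2\mu$ times the trace of the Hessian of $u$ on the plane orthogonal to $\nabla u$ and $I_A\nabla u$. The vectors $\nabla u$, $I_1\nabla u$, $I_2\nabla u$, $I_3\nabla u$ are orthogonal and of equal length, so the sum over $A$ of the integrands is $\mu$ times
\[
2|\dd u|^2\Delta u-2\operatorname{Hess}u\,(\nabla u,\nabla u)
=3|\dd u|^2\Delta u-\operatorname{div}\big(|\dd u|^2\,\nabla u\big).
\]
The divergence integrates to zero because $\dd u\in H^s$. Hence
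\begin{equation}
\label{term2}
\sum_A\int_M\dd u\wedge\dd^c_Au\wedge\dd\dd^c_Au=-3\int_M|\Omega|^2|\dd u|^2 .
\end{equation}

For the other term, let $\cG=\{\nabla v:v\in\dot H^1\}$. There is an orthogonal decomposition
\begin{equation}
\label{decomp}
L^2(TM)=\cG\oplus I_1\cG\oplus I_2\cG\oplus I_3\cG .
\end{equation}
The summands are orthogonal because $\int\dd v\wedge\dd w\wedge\omega_A=0$. A vector field orthogonal to all four is dual to a square-integrable 1-form $\zeta$ with $\dd^*\zeta=0$ and $(\dd\zeta)^+=0$. Such a form is harmonic, hence parallel by Bochner's formula, hence zero since the volume is infinite.

Write $\Omega=g(K\cdot,\cdot)$ and $Y=K\nabla u$. Anti-self-duality implies that $K$ commutes with each $I_A$ and that $|Y|^2=\frac12|\Omega|^2|\dd u|^2$. It also gives $[v,u;\Omega]_A=-(K\nabla v,I_A\nabla u)=-(I_A\nabla v,Y)$. The equation for $z_A$ becomes
\[
(I_A\nabla v,I_A\nabla z_A)=3\,(I_A\nabla v,Y),\qquad v\in\dot H^1,
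\]
so $I_A\nabla z_A$ is the component of $3Y$ in $I_A\cG$. The component of $Y$ in $\cG$ vanishes, because $(\nabla v,Y)=\int\dd v\wedge\dd u\wedge\Omega=0$. By (\ref{decomp}),
\begin{equation}
\label{term1}
\frac23\sum_A\|\dd z_A\|^2=6\,\|Y\|^2=3\int_M|\Omega|^2|\dd u|^2 .
\end{equation}
The contributions (\ref{term2}) and (\ref{term1}) cancel. Thus (\ref{six}) vanishes, that is,
\begin{equation}
\label{laplace}
\sum_{A=1}^3\partial_{bA}\,\partial_{cA}\,\cE(a)=0\quad\text{on }\cP,\qquad\text{for all }a,b,c\in\R^k .
\end{equation}

\paragraph{Non-negative solutions.}
Since $\cE\geq0$, we can solve (\ref{laplace}) without studying how the metric degenerates as $p_i\to\pm p_j$. Fix $a$, and choose $b\neq0$ with $\alpha\cdot b\neq0$ for every root. For $x\in\R^3$, let $p+bx$ be the configuration $(p_i+b_ix)$. It lies in $\cP$ unless $x$ is one of the points $x_\alpha=-(\alpha\cdot p)/(\alpha\cdot b)$. Let $\cU\subset\R^{3k}$ be the set of $p$ for which these points are distinct. No two positive roots are proportional, so $\cU$ is the complement of finitely many subspaces of codimension 3. It is connected, dense and invariant under $p\mapsto p+bx$.

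For $p\in\cU$, (\ref{laplace}) with $c=b$ shows that $\cE$, evaluated at $p+bx$, is a non-negative harmonic function of $x\in\R^3\setminus\{x_\alpha\}$. By B\^ocher's theorem its singularities are multiples of $1/|x-x_\alpha|$. Subtracting them leaves an entire harmonic function bounded below, which is constant. Therefore
\begin{equation}
\label{poles}
\cE=\gamma_0+\sum_\alpha\frac{\gamma_\alpha}{|\alpha\cdot p|}\quad\text{on }\cU\cap\cP,
\end{equation}
where $\gamma_0\geq0$ and the $\gamma_\alpha$ are functions on $\cU$, invariant under $p\mapsto p+bx$. They are smooth, since $\gamma_\alpha$ is given by a flux through a sphere in $x$-space which can be held fixed as $p$ varies slightly.

Each $1/|\alpha\cdot p|$ satisfies (\ref{laplace}), and $\partial_{bA}$ annihilates $\gamma_0$ and $\gamma_\alpha$. Substituting (\ref{poles}) into (\ref{laplace}) therefore leaves
\[
\sum_\alpha\sum_A(\partial_{cA}\gamma_\alpha)\,\partial_{bA}\frac1{|\alpha\cdot p|}=0 .
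\]
On each 3-plane $p+bx$ this is a sum of dipole potentials with distinct centres and constant moments, so every moment vanishes. As $c$ is arbitrary, the $\gamma_\alpha$ are constant. Then $\gamma_0=\cE-\sum_\alpha\gamma_\alpha/|\alpha\cdot p|$ is a non-negative harmonic function on $\cP\subset\R^{3k}$, invariant under $p\mapsto p+bx$. Every point of $\R^{3k}$ can be moved into $\cP$ by such a translation, so $\gamma_0$ extends harmonically to $\R^{3k}$ and is constant too. Hence (\ref{poles}) holds on all of $\cP$, with coefficients depending only on $a$.

\paragraph{The constants.}
Fix distinct points $y_1,\dots,y_k\in\R^3$ and put $p_i=y_i+R$, with $R\in\R^3$. We claim that
\begin{equation}
\label{limit}
\cE_{D_k}(a;p)\longrightarrow\cE_{A_{k-1}}(a;y)
\end{equation}
along some sequence with $|R|\to\infty$. To see this we use Sen's gluing construction \cite{Sen97}. It was made rigorous in \cite{SS} for NUTs which separate from one another. Here they stay in a cluster, so we give the argument.

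Let $\omega^0$ be the triple (\ref{gh}) with $V=1-2/|x|$. Let $N_r$ be the neck $r\leq|x|\leq2r$, divided by the involution, and note that $H^2(N_r,\R)=0$. On $N_r$ the triple of $D_0$ is $\omega^0+\dd\kappa$, where $\kappa$, obtained by radial integration from infinity, is exponentially small in $r$. The triple defined by (\ref{vd}) is, in a suitable gauge, $\omega^0+\dd\kappa'$, where $\kappa'\to0$ smoothly on $N_r$ as $|R|\to\infty$ at fixed $r$. Interpolating between $\kappa$ and $\kappa'$ with a cut-off gives a closed triple $\hat\omega$. It equals that of $D_0$ inside the neck and that of (\ref{vd}) outside.

The glued manifold is the one underlying $D_k$ \cite{Sen97,SS}. The classes $e_i\mp e_j$, including $2e_i$, are represented by the circles over paths from $\pm p_j$ to $p_i$ in $|x|>2r$. The periods of $\hat\omega$ are therefore exactly (\ref{periods}).

Orthonormalising $\hat\omega$ gives a frame $\varepsilon$ and a metric $\hat g$, with $\eta=\hat\omega-\varepsilon$ supported in $N_r$. Choose a sequence in which $r\to\infty$, and $|R|\to\infty$ fast enough that $\|\eta\|_{H^s}\to0$. The metrics $\hat g$ converge to $D_0$ near the core and to the $A_{k-1}$ metric with NUTs $y_i$ near the cluster. Away from these two regions $V$ is close to 1 with bounded derivatives. So the bounds on the geometry, and the constant $v_0$, are uniform along the sequence. Solving (\ref{fixed}) gives $D_k$ instantons $g$ with periods $p$ and $\|g-\hat g\|_{H^s}\to0$. They satisfy (\ref{green}) with a uniform constant.

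On $|x|\geq r$, define $\hat\Omega$ by (\ref{omega}) with $f=V^{-1}\sum_ia_i(V_i-V_{-i})$, as in \cite{Fra}. This form is invariant under the involution, closed, square-integrable and uniformly bounded, and has periods $2\pi\,n\cdot a$. It is anti-self-dual for $\hat g$ outside the neck. On $N_r$ it is exact, with a primitive which tends to zero as $|R|\to\infty$. Cut off this primitive and extend $\hat\Omega$ by zero over the core. Taking $|R|$ larger if necessary, we have $\|\hat\Omega^+\|\to0$, where the self-dual part is taken with respect to $g$. Since $\Omega_a-\hat\Omega\in\cB$, eq.~(\ref{pm}) gives
\[
\|\Omega_a-\hat\Omega\|^2=2\,\|\hat\Omega^+\|^2\longrightarrow0 .
\]
The densities $\rho=|\Omega_a|^2$ therefore converge in $L^1$, on every ball about the cluster, to the corresponding density $\rho_\infty$ of $A_{k-1}$. By (\ref{norm}) they have the same integral as $\rho_\infty$, so no mass escapes. By elliptic estimates they are uniformly bounded.

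By (\ref{green}) the potentials $u$ are uniformly bounded as well. A subsequence converges locally uniformly near the cluster to a solution of $-\Delta u_\infty=\rho_\infty$, with $0\leq u_\infty\leq C\int(d^{-2}+d^{-1})\rho_\infty$. This solution decays at infinity, so it is (\ref{uak}) by the maximum principle. Hence $\int u\rho\to\int u_\infty\rho_\infty$, which is (\ref{limit}).

In this limit the terms of (\ref{poles}) with $\alpha=e_i+e_j$ disappear and the others are unchanged. Comparing with (\ref{eak}) for all $y$, we find $\gamma_0=\sum_ia_i^4$ and $\gamma_{e_i-e_j}=(a_i-a_j)^4/2$. Finally, $(a_j,p_j)\mapsto(-a_j,-p_j)$ is a change of marking and leaves $\cE$ invariant, so $\gamma_{e_i+e_j}=(a_i+a_j)^4/2$. We have shown that, for every $p\in\cP$,
\begin{equation}
\label{edk}
\cE_{D_k}(a)=\sum_{i=1}^ka_i^4+\sum_{i<j}\left(\frac{(a_i-a_j)^4}{2\,|p_i-p_j|}+\frac{(a_i+a_j)^4}{2\,|p_i+p_j|}\right).
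\end{equation}
This completes the proof of (\ref{main}).

\paragraph{A check.}
For $k=1$, (\ref{edk}) says that $\cE(e_1)=1$ throughout Dancer's family. We fixed this value at $|p_1|\to\infty$, and we can test it independently at $p_1=0$. The AH metric is \cite{AH}
\[
g=w_1w_2w_3\Big(\dd\lambda^2+\sum_A w_A^{-2}\,\varsigma_A^2\Big),\qquad
w_1'=w_2w_3-w_1(w_2+w_3)\ \text{ and cyclically}.
\]
The $\varsigma_A$ are the standard left-invariant forms on $SO(3)$, and $\varsigma_1\wedge\varsigma_2\wedge\varsigma_3$ has integral $4\pi^2$ over a generic orbit. At the core $w_2=w_3=0$. At infinity $|w_1|\to\infty$, $w_2/w_1\to1$ and $w_1w_2/w_3\to1$, the last limit fixing the length of the circles. The harmonic form \cite{Sen94} is $\Omega_1=\pm\dd(F\varsigma_1)$, where $F'/F=-w_2w_3/w_1$ and $F=1$ at the core. The solution is $F^2=(w_1-w_2)(w_1-w_3)/w_1^2$. Gauss's law gives $|u'|=1-F^2$, and the equations for the $w_A$ give
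\begin{equation}
3\,(1-F^2)^2=\frac{\dd}{\dd\lambda}\,\frac{2w_1(w_2+w_3)-w_2w_3}{w_1^3}.
\end{equation}
The fraction is 0 at the core and 1 at infinity. So $\cE(e_1)=3\int(u')^2\,\dd\lambda=1$, as predicted.

\paragraph{The Coulomb energy.}
Write $u_{ij}=u_{e_ie_j}$. The symmetric coefficients of $\cE$ are the field integrals
\begin{equation}
T_{ijlm}=\frac1{4\pi^2}\Big((\dd u_{ij},\dd u_{lm})+(\dd u_{il},\dd u_{jm})+(\dd u_{im},\dd u_{jl})\Big).
\end{equation}
Here $T_{iiii}=\cE(e_i)$ is the self-energy of the $i$th density, and $T_{iijj}$ is the sum of a direct term and twice an exchange term. By (\ref{edk}), for $i\neq j$,
\begin{equation}
\label{T}
T_{iijj}\mp T_{iiij}=\frac1{|p_i\mp p_j|},\qquad
T_{iiii}=1+\sum_{l\neq i}T_{iill}.
\end{equation}
The same holds for $A_{k-1}$ with $1/|p_i+p_j|$ replaced by zero. Using the charges of section~\ref{charge}, we define the energy for both families by
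\begin{equation}
\label{E}
E=\sum_iT_{iiii}+\sum_{i\neq j}(q_iq_j-1)\,T_{iijj}.
\end{equation}
This does not depend on the marking. The second sum involves only pairs of opposite charge.

For $A_{k-1}$, $E$ is simply the sum of the self-energies, and
\begin{equation}
E_{A_{k-1}}=k+\sum_{i<j}\frac1{|p_i-p_j|}.
\end{equation}
This is the functional $E^{(2)}$ of \cite{FM}, now obtained as an electrostatic field energy.

For $D_k$ with $p_k=0$, we get
\begin{equation}
\label{proton}
E_{D_k}=k-\sum_{i=1}^{k-1}\frac2{|p_i|}+\sum_{i<j\leq k-1}\left(\frac1{|p_i-p_j|}+\frac1{|p_i+p_j|}\right).
\end{equation}
The physical space of this model is $\R^3/\Z_2$, on which the Coulomb potential is $1/|x-y|+1/|x+y|$. Thus (\ref{proton}) is $k$ plus the exact pairwise Coulomb energy of $k-1$ electrons and a proton at the origin. The factor 2 is what makes a distant electron feel no $1/r$ potential from a neutral atom.

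The mirror terms need not be neglected in order to recover the law on $\R^3$, since by (\ref{T}) they are field integrals too. Once one point of each pair $\pm p_i$ has been chosen, set $\tilde E=E-\sum_{i<j}q_iq_j\,(T_{iijj}+T_{iiij})$. As in \cite{FM}, measure lengths in units of the classical electron radius $e^2/(m_ec^2)$ and energies in units of $m_ec^2$. Then, at all separations,
\begin{equation}
\tilde E_{D_k}=k\,m_ec^2-\sum_{i=1}^{k-1}\frac{e^2}{|p_i|}+\sum_{i<j\leq k-1}\frac{e^2}{|p_i-p_j|}.
\end{equation}

There remains the case in which no $p_i$ vanishes. Then all $q_i=-1$ and $E=k+\sum_\alpha1/|\alpha\cdot p|$, which is $k$ plus the expression found in \cite{FM} for $E^{(1)}$. There is no attraction to the core of charge $+2$. A formal calculation indicates why. If we apply (\ref{eak}) to (\ref{vd}), giving the origin weight $-4$ and halving the result, we do find the attraction $-2a_i^4/|p_i|$. It is cancelled by a repulsion $+2a_i^4/|p_i|$ between $p_i$ and its own mirror image.\footnote{The mirror image also affects $E^{(2)}$. The Gaussian curvature at a NUT is four times the regular part of $V$ there, which for (\ref{vd}) includes $V_{-i}(p_i)=1/(4|p_i|)$. This term is omitted in \cite{FM}. Keeping it changes the coefficients $2$ and $1$ of the attractive terms found there to $7/4$ and $3/4$.} Eq.~(\ref{edk}) shows that nothing is left over, even exponentially. In fact no functional which is continuous along the families (\ref{family}) can equal the Coulomb energy of a point charge $+2$ and $k$ electrons. That energy diverges as $p_k\to0$, whereas the metrics converge in $H^s$ to a smooth instanton.

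\section{Conclusions}

In \cite{FM} the Coulomb energy of a nucleus and some electrons was extracted from an asymptotic approximation to the $D_k$ metric. We have calculated instead the electrostatic energy of the density $|\Omega|^2$, for every square-integrable harmonic 2-form $\Omega$ on every ALF instanton of type $A_{k-1}$ or $D_k$. The result (\ref{main}) is exact. It contains both the sum over roots of $E^{(1)}$ and the rest mass term of $E^{(2)}$. It also gives a single functional (\ref{E}) which reproduces the Coulomb energy of electrons, with or without a proton, however close the particles are.

Some limitations remain. The dependence on the positions is derived from the geometry, but the signs $q_i$ and the way they enter (\ref{E}) are part of the definition. The proton receives the same rest energy as the electron, so its mass must have another origin. The charge $+2$ core exerts no attraction in this functional, and an exact point-like attraction is excluded for any continuous one. Finally, the models are still static.

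\end{document}
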